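# Strong optimal strategies for diffusions with controlled noise, with an application to quickest detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a controller acts on the diffusion coefficient of a process, as an observer does when choosing a sampling rate, optimal controls are usually obtained only in the weak sense. They need not be functions of the driving noise. We show that a uniformly strict version of the convexity condition behind weak existence removes this defect. For smooth data and almost every initial state, the optimal control is pathwise unique and adapted to the Brownian motion. The control may act on both the drift and the diffusion coefficient, in any dimension, and may be combined with stopping. Neither ellipticity nor convexity in the state is assumed. As an application, we consider a hidden Markov chain monitored by several sensors with adjustable sampling rates. Under a convexity condition on the observation cost, there is an optimal strategy in the strong formulation for almost every prior.

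## 1. Introduction

In the quickest detection problem studied by Dalang and Shiryaev [8], a drift $\mu$ appears in a Brownian motion at an unobserved exponential time $\theta$. The observer chooses a sampling rate $h_t\in[0,1]$ and sees the solution of the stochastic differential equation (s.d.e.)

$$dY_t=\mu h_t1_{\{\theta\le t\}}\,dt+\sqrt{h_t}\,dW_t. \tag{1.1}$$

There are costs for a false alarm, for delay, and for the amount $\int h_t\,dt$ of observation. The best policy compares the posterior probability with two thresholds. As pointed out in [8], the posterior is then sticky at the lower threshold, and its equation has only a weak solution (see also [14]). The optimum is therefore attained if the noise may be constructed together with the policy, but not by a policy that is a function of $\theta$ and $W$.

The sampling rate acts on the diffusion coefficient of the posterior, so the question behind this example is a general one. Suppose that we control

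$$dX_t=b(t,X_t,u_t)\,dt+\sigma(t,X_t,u_t)\,dW_t \tag{1.2}$$

with running cost $\ell(t,X_t,u_t)$. When is there an optimal control adapted to $W$?

In this paper, we give a sufficient condition that involves only the dependence of the data on $u$. Optimal controls exist in the weak sense under Filippov's convexity condition: given two actions $u,u'$, some third action produces the average of their drifts and of their matrices $\sigma\sigma^\top$, and costs no more than the average of their costs. We require that it save a fixed multiple of $|u-u'|^2$. For smooth data, we then prove that there is an optimal control adapted to $W$ for almost every initial state, and that it is unique even among weak controls (Theorem 5.1). This also holds at every initial state where some action makes the noise nondegenerate. Without the saving, the conclusion can fail at all initial states.

The weak theory is classical: see [9, 12] for existence, and [10, 17] for the equality of the weak and strong values. Strong existence has required more structure. It is known for linear dynamics with convex costs [21, Chapter 2], for uncontrolled nondegenerate noise (see [3]), and for certain degenerate equations with uncontrolled noise [11]. When the diffusion coefficient is controlled, the usual route is to show that the Bellman equation has a solution smooth enough to give a regular feedback. This uses uniform ellipticity or an explicit analysis, such as that of [16] for a linear problem with costly information. In general verification theorems for controlled filters, solvability of the closed-loop equation is a hypothesis [6]. Examples in which only a weak optimum exists appear in [2, 7, 8, 20]. We know of no earlier general theorem on strong existence for nonconvex problems with controlled, degenerate noise.

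Two earlier ideas lie behind our proof. In deterministic control, optimal trajectories are unique at points of differentiability of a semiconcave value function [4]. In convex variational problems, comparing an optimizer with its translates gives estimates of Sobolev type [19]. Such estimates are related to pathwise uniqueness by [5], but that work uses bounds on the density of the state, which are not available here. For a controlled diffusion coefficient, the translation estimate is exactly critical. Our main task is to improve it from $O(r^2)$ to $o(r^2)$, where $r$ is the size of the translation. We do this by combining a translation along the noise with a delay in time.

In Section 2, we state the problem and recall the classical properties of the value function. In Section 3, we study Gaussian averages of this function along an optimal trajectory. Section 4 contains the improved estimate (Lemma 4.3) and a local pathwise uniqueness result (Proposition 4.4). In Section 5, we deduce the existence theorem and discuss its hypotheses. We then return to detection problems. Theorem 5.4 shows, in particular, that an arbitrarily small change in the observation cost of [8] restores strong existence for every prior in $]0,1[$.

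## 2. Stating the problem

We write $z=(t,x)\in\mathbb R\times\mathbb R^d$, and $z+y=(t,x+y)$ for $y\in\mathbb R^d$. The symbols $D$ and $D^2$ denote derivatives in $x$. Let $U$ be a compact subset of a Euclidean space. We are given a horizon $T$ and functions

$$b(z,u)\in\mathbb R^d,\qquad \sigma(z,u)\in\mathbb R^{d\times m},\qquad \ell(z,u)\in\mathbb R,\qquad g(z)\in\mathbb R .$$

We set $a=\sigma\sigma^\top$. All filtrations satisfy the usual hypotheses.

### Controls and stopping times

**Definition 2.1.** A *control system* started at $z_0=(t_0,x_0)$ consists of a filtered probability space, an $m$-dimensional $(\mathcal F_s)$-Brownian motion $W$, a progressively measurable $U$-valued process $u$, and a stopping time $\tau\le T-t_0$. Its state is $Z_s=(t_0+s,X_s)$, where

$$dX_s=b(Z_s,u_s)\,ds+\sigma(Z_s,u_s)\,dW_s,\qquad X_0=x_0. \tag{2.1}$$

It is a *strategy* if $u$ and $\tau$ are adapted to the augmented filtration of $W$.

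### Cost and objective

The expected cost of a control system is

$$E\Big(\int_0^\tau \ell(Z_s,u_s)\,ds+g(Z_\tau)\Big).$$

Let $V(z_0)$ be its infimum over all control systems. Our objective is to find a strategy that attains $V(z_0)$. Problems with the fixed terminal time $T$ are included, since early stopping is never optimal once a large constant has been subtracted from $\ell$.

### Hypotheses

**Assumption A (Smoothness).** The functions $b,\sigma,\ell,g$ are bounded and continuous. They are $C^2$ in $z$, with first and second derivatives bounded uniformly in $(z,u)$. The functions $b$, $\sigma$ and $\partial_z\sigma$ are Lipschitz in $u$, uniformly in $z$.

**Assumption B (Convexity).** There is $\kappa>0$ such that, for all $z$ and all $u,u'\in U$, some $u''\in U$ satisfies

$$
\begin{aligned}
2b(z,u'')&=b(z,u)+b(z,u'),\\
2a(z,u'')&=a(z,u)+a(z,u'),\\
2\ell(z,u'')&\le \ell(z,u)+\ell(z,u')-\kappa|u-u'|^2 .
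\end{aligned}\tag{2.2}
$$

We call $u''$ a *midpoint* of $u$ and $u'$ at $z$. Assumption B holds if $U$ is convex, $b$ and $a$ are affine in $u$, and $\ell$ is uniformly convex in $u$. It also allows the rank of $a$ to depend on $u$. An example is $U=[0,1]$, $b=b(z)$, $\sigma=u\sigma_0(z)$ and $\ell=\ell_0(z)+(1-u)^2$. Both assumptions are in force from now on.

### Properties of the value function

Our arguments use only a few local properties of $V$, which we now isolate.

**Definition 2.2.** A function $V$ on an open set $\mathcal O\subset\mathbb R^{1+d}$ is a *subsolution* if it is locally Lipschitz, if $D^2V$ is locally bounded above, and if for every $u\in U$,

$$\nu^u:=\partial_tV+b(\cdot,u)\cdot DV+\tfrac12\operatorname{tr}\big(a(\cdot,u)D^2V\big)+\ell(\cdot,u)\ \ge 0 .$$

Derivatives are taken in the sense of distributions. A point $z\in\mathcal O$ is *regular* if, for some $C$ and all small $y$,

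$$V(z+y)+V(z-y)-2V(z)\ge -C|y|^2 .$$

A solution $(Z,u)$ of (2.1) is *extremal* up to a bounded stopping time $\tau$ if

$$V(Z_{s\wedge\tau})+\int_0^{s\wedge\tau}\ell(Z_{s'},u_{s'})\,ds' \tag{2.3}$$

is a martingale.

**Lemma 2.3.** *The value function is a subsolution on $\{t<T\}$, and optimal control systems exist. An optimal control system is extremal up to $\tau$, and satisfies*

$$\tau\ge\tau^*:=\inf\{s\ge0:V(Z_s)=g(Z_s)\}. \tag{2.4}$$

*It remains optimal if $\tau$ is replaced by $\tau^*$.*

*Proof.* We use two classical results. First, the infimum over control systems is attained if the sets $\{(b(z,u),a(z,u),l):u\in U,\ l\ge\ell(z,u)\}$ are convex [12]. They are closed, and they are midpoint convex by (2.2), so this applies. Second, by the dynamic programming principle, (2.3) is a submartingale for every control system [10; 17, Chapter 3]. Since $V\le g$, a system is optimal if and only if (2.3) is a martingale and $V(Z_\tau)=g(Z_\tau)$. This gives the assertions about optimal systems.

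For fixed $(u,\tau)$, the standard moment estimates show that the cost is Lipschitz in $z_0$ and that its second differences in $x_0$ are $O(|y|^2)$, uniformly in $(u,\tau)$. By Itô's formula for $g$, shortening $\tau$ by at most $\delta$ changes the expected cost by $O(\delta)$. Hence $V$ is Lipschitz and $D^2V$ is bounded above.

The submartingale property for a constant control $u$ gives $\nu^u\ge0$ in the viscosity sense. For a linear operator with $C^2$ coefficients, this implies the same inequality in the sense of distributions [13]. ∎

For a subsolution, $D^2V(t,\cdot)$ is a locally finite measure, locally uniformly in $t$. We can therefore write $\nu^u=\nu^u_t(dx)\,dt$. By continuity in $u$, there is a single null set of times outside which $\nu_t^u\ge0$ for all $u$.

**Lemma 2.4.** *Let $V$ be a subsolution.*

*(a) For almost every $t$ and all $u,u'\in U$,*

$$\nu^u_t+\nu_t^{u'}\ge\kappa|u-u'|^2\,dx. \tag{2.5}$$

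*(b) For every $t$, the point $(t,x)$ is regular for almost every $x$. If $a(z,v)$ is invertible for some $v\in U$, then $z$ is regular.*

*Proof.* (a) Let $q(z,u)$ be the density of the absolutely continuous part of $\nu_t^u$. Then $q-\ell$ is an affine function of $(b(z,u),a(z,u))$. For almost every $x$, we have $q(z,u)\ge0$ for all $u$ simultaneously. By (2.2),

$$q(z,u)+q(z,u')\ge 2q(z,u'')+\kappa|u-u'|^2\ge\kappa|u-u'|^2 .$$

The singular parts are nonnegative, so (2.5) follows.

(b) The first statement is a consequence of Alexandrov's theorem. For the second, choose $\Lambda$ so that the matrix measure $\Lambda I\,dx-D^2V(t,\cdot)$ is nonnegative near $z$. Since $\nu^v_t\ge0$, its trace against $a(\cdot,v)$ is at most $C\,dx$. Since $a(\cdot,v)$ is uniformly positive near $z$, it follows that $D^2V(t,\cdot)$ is bounded below there. This holds for almost every $t$, and then for every $t$ by continuity of $V$. ∎

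## 3. Gaussian averages of a subsolution

From here until Proposition 4.4, $V$ is a bounded Lipschitz subsolution on all of $\mathbb R^{1+d}$, with $D^2V\le\Lambda I$ for some $\Lambda>0$. Constants $C$ depend only on $V$ and the data, and further dependence is shown by subscripts. In (2.1), the initial state $Z_0$ may be any $\mathcal F_0$-measurable random variable.

### Concavity at a given scale

Let $p(z)$ be a Borel choice of a supergradient of $V(t,\cdot)$ at $x$. Then $p$ is bounded, and

$$V(t',x+y)\le V(z)+p(z)\cdot y+\tfrac\Lambda2|y|^2+C|t'-t|. \tag{3.1}$$

The function $\psi(z,y)=2V(z)-V(z+y)-V(z-y)+\Lambda|y|^2$ is nonnegative and convex in $y$. For $r>0$, set

$$k_r(z)=r^{-2}\sup_{|y|\le r}\psi(z,y),\qquad K_r(z)=1+\sum_{j\ge0}2^{-j}k_{2^jr}(z).$$

We always have $k_r\le\Lambda+C/r$. At a regular point, $\sup_rK_r(z)<\infty$. At a point where $V(t,\cdot)$ is not differentiable, $k_r(z)\to\infty$ as $r\downarrow0$.

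Let $\gamma_S$ denote the centered Gaussian law with covariance $S$, and also its density when $S$ is invertible. For $0<r\le1$ and a delay $\alpha\in[0,2]$, define

$$w(y)=w_{z,r,\alpha}(y)=r^{-2}\big[V(t+\alpha r^2,x+ry)-V(z)-r\,p(z)\cdot y\big],$$

$$F_r(z,\alpha,S)=\int w\,d\gamma_S,\qquad H(z,u)=p(z)\cdot b(z,u)+\ell(z,u).$$

If $V$ were smooth, then $F_r(z,1,a(z,u))+H(z,u)$ would converge to $\nu^u(z)$ as $r\downarrow0$.

**Lemma 3.1.** *(a) With $B(y,1)$ the unit ball around $y$,*

$$|w(y)|+|Dw(y)|+|D^2w|\big(B(y,1)\big)\le CK_r(z)(1+|y|)^3 .$$

*(b) If $S'\ge S\ge 0$, then*

$$F_r(z,\alpha',S')\le F_r(z,\alpha,S)+C|\alpha'-\alpha|+C\operatorname{tr}(S'-S).$$

*In particular, $F_r(z,\alpha,S)\le C(1+\operatorname{tr}S)$.*

*(c) If $M^{-1}I\le S\le MI$, then $k_r(z)\le C_M\big(\Lambda\operatorname{tr}S-2F_r(z,0,S)\big)$.*

*(d) For $v\in U$ and $0<\varepsilon\le1$,*

$$F_r\big(z,\alpha,\alpha\,a(z,v)+\varepsilon I\big)\ge-\alpha H(z,v)-\big(C\sqrt\varepsilon+C_\varepsilon r\big)K_r(z).$$

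*Proof.* Since $V$ is Lipschitz in time, $|\partial_\alpha w|\le C$. Moreover, $w-\frac\Lambda2|\cdot|^2$ is concave. These two facts and Jensen's inequality give (b).

(a) For $\alpha=0$, we have $w(\pm y)\le\frac\Lambda2|y|^2$ and

$$w(y)+w(-y)=\Lambda|y|^2-r^{-2}\psi(z,ry).$$

If $|y|\le2^j$, then $r^{-2}\psi(z,ry)\le 4^jk_{2^jr}(z)\le 8^jK_r(z)$. This bounds $|w|$ for $\alpha=0$, and hence for all $\alpha$. On a unit ball, the gradient and the mass of the Hessian of a concave function are bounded by a constant times its supremum norm on the doubled ball. This gives the other two bounds.

(c) We have $\int r^{-2}\psi(z,ry)\gamma_S(dy)=\Lambda\operatorname{tr}S-2F_r(z,0,S)$, and $\gamma_S$ is bounded below on $B(0,2)$. The supremum on $B(0,1)$ of a nonnegative convex function is at most a constant times its integral over $B(0,2)$.

(d) Let $f(\alpha)$ denote the left-hand side. It is Lipschitz, and for almost every $\alpha$,

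$$f'(\alpha)=\int\Big(\partial_\alpha w+\tfrac12\operatorname{tr}\big(a(z,v)D^2w\big)\Big)\,\gamma_{\alpha a(z,v)+\varepsilon I}.$$

With $z'=(t+\alpha r^2,x+ry)$, the inequality $\nu^v\ge0$ reads

$$\partial_\alpha w+\tfrac12\operatorname{tr}\big(a(z',v)D^2w\big)\ge-b(z',v)\cdot\big(p(z)+rDw\big)-\ell(z',v).$$

Since $|z'-z|\le r(2+|y|)$, part (a) gives $f'\ge-H(z,v)-C_\varepsilon rK_r(z)$. For $\alpha=0$ we have $w(0)=0$, so the gradient bound in (a) gives $|f(0)|\le C\sqrt\varepsilon K_r(z)$. ∎

### Evolution along an extremal process

Given a solution $(Z,u)$ of (2.1), let $\Xi$ solve the linearized equation

$$d\Xi_s=Db(Z_s,u_s)\,\Xi_s\,ds+\sum_{k=1}^mD\sigma^k(Z_s,u_s)\,\Xi_s\,dW^k_s,\qquad \Xi_0=I,$$

where $\sigma^k$ is the $k$th column of $\sigma$. The process $\Xi$ is continuous and invertible. For an $\mathcal F_0$-measurable positive definite matrix $S_0$, put $S_s=\Xi_sS_0\Xi_s^\top$. Finally, set

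$$n_r(z,\alpha,S,u)=\int\gamma_{r^2S}(x'-x)\,\nu^u_{t+\alpha r^2}(dx').$$

This is defined and nonnegative for almost every $t$.

**Lemma 3.2.** *Suppose that $(Z,u)$ is extremal up to $\zeta$, and that $M^{-1}I\le S_s\le MI$ for $s\le\zeta$. Then on $[0,\zeta]$,*

$$dF_r(Z_s,\alpha,S_s)=\big[r^{-2}n_r(Z_s,\alpha,S_s,u_s)+e_s\big]\,ds+dL_s, \tag{3.2}$$

*where $L$ is a martingale and $|e_s|\le C_MK_r(Z_s)$.*

*Proof.* Let $\Phi(z,S)=\int V(t+\alpha r^2,x+ry)\gamma_S(y)\,dy$, so that $r^2F_r=\Phi-V$. The function $\Phi$ is smooth in $(x,S)$, and both $\Phi$ and its derivatives in these variables are Lipschitz in $t$. Thus Itô's formula applies to $\Phi(Z_s,S_s)$, and the stochastic integrand is bounded.

When $(Z_s,S_s,u_s)=(z,S,u)$, the drift is the $\gamma_S$-average in $y$ of

$$\partial_tV+\tilde b\cdot DV+\tfrac12\operatorname{tr}(\tilde\sigma\tilde\sigma^\top D^2V). \tag{3.3}$$

Here the derivatives of $V$ are evaluated at $z'=(t+\alpha r^2,x+ry)$, and

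$$\tilde b=b(z,u)+rDb(z,u)y,\qquad \tilde\sigma=\sigma(z,u)+rD\sigma(z,u)y.$$

For smooth $V$, this follows by applying Itô's formula along $X_s+r\Xi_sy_0$ and integrating against $\gamma_{S_0}(dy_0)$. Both expressions for the drift are integrals of $V$ and $\partial_tV$ against smooth, rapidly decreasing kernels. The identity therefore extends to our $V$ by mollification.

By Taylor's formula,

$$|\tilde b-b(z',u)|+|\tilde\sigma\tilde\sigma^\top-a(z',u)|\le Cr^2(1+|y|)^3 .$$

Since $\gamma_S$ is centered, the average of $\ell(z',u)$ is $\ell(z,u)+O(r^2)$. By Lemma 3.1(a), the average of (3.3) thus differs from $n_r(z,\alpha,S,u)-\ell(z,u)$ by at most $C_Mr^2K_r(z)$. By extremality, $V(Z_s)$ has drift $-\ell(Z_s,u_s)$. Subtracting gives (3.2). ∎

### Propagation of regularity

We say that $(Z,u)$ is *tame* up to $\tau$ if it is extremal up to $\tau$ and

$$\sup_{r>0}\ \sup_{\rho\le\tau}E\,K_r(Z_\rho)<\infty, \tag{3.4}$$

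where $\rho$ ranges over stopping times.

**Lemma 3.3.** *Suppose that $(Z,u)$ starts at a regular point $z_0$ and is extremal up to $\tau$. There are stopping times $\zeta_M\le\tau$, almost surely equal to $\tau$ for large $M$, such that $(Z,u)$ is tame up to each $\zeta_M$.*

*Proof.* Take $S_0=I$. For $M>1$, let $\zeta_M$ be the minimum of $\tau$ and the first time an eigenvalue of $S_s$ leaves $]M^{-1},M[$. For a stopping time $\rho\le\zeta_M$, Lemma 3.2 with $\alpha=0$ and Lemma 3.1(a), (c) give

$$E\,k_r(Z_\rho)\le C_M\Big(K_r(z_0)+E\int_0^\rho K_r(Z_s)\,ds\Big). \tag{3.5}$$

This is also true for $r>1$, since $k_r$ is then bounded.

Fix $r$ and consider the bounded function $f(s)=\sup_{j\ge0}E\,k_{2^jr}(Z_{s\wedge\zeta_M})$. Applying (3.5) at each scale $2^jr$, we get

$$f(s)\le C_M\sup_{r'>0}K_{r'}(z_0)+C_M\int_0^s\big(1+2f(s')\big)\,ds' .$$

Gronwall's lemma bounds $f$ on bounded intervals, independently of $r$. Inserting this bound in (3.5) gives (3.4). ∎

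## 4. Pathwise uniqueness of extremal processes

### Intuition

Suppose that two extremal processes are within distance $r$ of each other. Their Gaussian averages at scale $r$ overlap, so by (2.5), $|u_s-u'_s|^2$ is bounded by a multiple of the sum of the two quantities $n_r$. Lemmas 3.2 and 3.3 then give $E\int|u_s-u_s'|^2ds=O(r^2)$. This does not suffice, because a difference of that size in the diffusion coefficients is exactly what is needed to separate the states by $r$.

To gain a small factor, we choose the delay $\alpha=1$ and a covariance close to the current diffusion matrix. By Lemma 3.1(d), $F_r$ then starts nearly above $-H$. We shall see that a little later it is nearly below $-H$. Its drift in (3.2) must therefore be small. The average is now thin in the directions without noise, but the two states separate much more slowly in those directions.

In the next three lemmas, $(Z,u)$ is tame up to $\tau$, and $\tau>0$ a.s.

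### The Bellman equation along the trajectory

Write $b_s=b(Z_s,u_s)$, and define $\sigma_s,a_s,\ell_s,H_s$ in the same way. Call $s>0$ a *Lebesgue time* if

$$\lim_{\delta\downarrow0}\frac1\delta\,E\int_s^{s+\delta}\big(|b_{s'}-b_s|^2+|\sigma_{s'}-\sigma_s|^2+|\ell_{s'}-\ell_s|^2\big)\,ds'=0 .$$

Almost every $s$ has this property.

**Lemma 4.1.** *If $s$ is a Lebesgue time, then as $r\downarrow0$,*

$$1_{\{s<\tau\}}\big(F_r(Z_s,1,a_s)+H_s\big)^+\longrightarrow0\quad\text{in probability}.$$

*Proof.* We work on $\{s<\tau\}$ and write $E_s=E(\,\cdot\mid\mathcal F_s)$. Let $w=w_{Z_s,r,1}$ and

$$y_1=r^{-1}(X_{s+r^2}-X_s),\qquad y_2=r^{-1}\sigma_s(W_{s+r^2}-W_s).$$

Then $F_r(Z_s,1,a_s)=E_sw(y_2)$. The conditional sixth moments of $y_1$ and $y_2$ are bounded, so Lemma 3.1(a) gives

$$|E_sw(y_1)-E_sw(y_2)|\le CK_r(Z_s)\big(E_s|y_1-y_2|^2\big)^{1/2}.$$

By (3.4), $K_r(Z_s)$ is bounded in probability. The last factor tends to $0$ in probability because $s$ is a Lebesgue time.

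It remains to bound $E_sw(y_1)$ from above. We use extremality up to $\tau\wedge(s+r^2)$, and (3.1) between that time and $s+r^2$. This gives

$$E_sw(y_1)\le-r^{-2}E_s\int_s^{s+r^2}\big(\ell_{s'}+p(Z_s)\cdot b_{s'}\big)\,ds'+C\,P(\tau<s+r^2\mid\mathcal F_s).$$

On $\{s<\tau\}$, the right-hand side converges in probability to $-H_s$. ∎

### The directions of the noise

The next lemma says that an extremal control uses all the available directions of noise, and that this property survives passage to a limit.

**Lemma 4.2.** *There is a closed set $\mathcal M\subset\mathbb R^{1+d}\times U$ with the following properties.*

*(a) If $(z,u)\in\mathcal M$, then the range of $a(z,u)$ contains the range of $\sigma(z,v)$ for every $v\in U$.*

*(b) If $s$ is a Lebesgue time, then $(Z_s,u_s)\in\mathcal M$ a.s. on $\{s<\tau\}$.*

*Proof.* For a constant $C_1$ to be chosen, let $\mathcal M$ be the set of $(z,u)$ such that

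$$\sum_{j\ge0}\Big[\big(|\sigma(z,v)^\top e|-2^{j/2}|\sigma(z,u)^\top e|\big)^+\Big]^2\le C_1 \tag{4.1}$$

for all $v\in U$ and all unit vectors $e$. The sum is lower semicontinuous in $(z,u)$, so $\mathcal M$ is closed. If $\sigma(z,u)^\top e=0$, then (4.1) forces $\sigma(z,v)^\top e=0$. This proves (a).

For (b), write $(z,u)=(Z_s,u_s)$. Choose a sequence along which the convergence in Lemma 4.1 is almost sure, and apply Fatou's lemma to (3.4). For almost every outcome in $\{s<\tau\}$, we obtain a subsequence $r\downarrow0$ along which $K_r(z)$ is bounded and

$$\limsup F_r\big(z,1,a(z,u)\big)\le-H(z,u).$$

Fix such an outcome, and omit $z$ from the notation.

Given $v\in U$, set $v_0=v$, and let $v_{j+1}$ be a midpoint of $u$ and $v_j$. Then

$$(b,a)(v_j)=(1-2^{-j})\,(b,a)(u)+2^{-j}\,(b,a)(v). \tag{4.2}$$

For $j\ge1$ and $\alpha=(1-2^{-j})^{-1}$, we have $\alpha a(v_j)-a(u)=\alpha2^{-j}a(v)\ge0$. By Lemma 3.1(d) and (b),

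$$-\alpha H(v_j)-(C\sqrt\varepsilon+C_\varepsilon r)K_r\le F_r\big(1,a(u)\big)+C2^{-j}+C\varepsilon .$$

Let $r\downarrow0$ along the subsequence, and then let $\varepsilon\downarrow0$. Using (4.2) for $b$, we find that the numbers $l_j=2^j(\ell(v_j)-\ell(u))$ satisfy $l_j\ge-C$.

On the other hand, $l_0\le C$, and (2.2) gives $l_{j+1}\le l_j-\kappa2^j|v_j-u|^2$. Therefore

$$\sum_{j\ge0}2^j|v_j-u|^2\le C .$$

Finally, by (4.2) and the Lipschitz continuity of $\sigma$ in $u$,

$$2^{-j/2}|\sigma(v)^\top e|\le|\sigma(v_j)^\top e|\le|\sigma(u)^\top e|+C|v_j-u|.$$

The last two displays give (4.1), with $C_1$ depending only on $V$ and the data. ∎

### The improved estimate

We call a nonnegative quantity $q(r,\delta,\varepsilon)$ *negligible* if

$$\limsup_{\varepsilon\downarrow0}\ \limsup_{\delta\downarrow0}\ \limsup_{r\downarrow0}\ q(r,\delta,\varepsilon)=0 .$$

**Lemma 4.3.** *There is an $\mathcal F_0$-measurable random variable $\bar u$, with $(Z_0,\bar u)\in\mathcal M$ a.s., that has the following property. For $0<\varepsilon\le1$, take*

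$$S_0=a(Z_0,\bar u)+\varepsilon I .$$

*Let $\zeta>0$ be the minimum of $\tau$ and the first time at which $\frac12S_0<S_s<2S_0$ fails. Put*

$$N=N(r,\delta,\varepsilon)=r^{-2}\int_0^{\delta\wedge\zeta}n_r(Z_s,1,S_s,u_s)\,ds .$$

*Then $E(N)$ is negligible.*

*Proof.* Choose Lebesgue times $s_i\downarrow0$. Let $\bar u$ be the lexicographically largest cluster point of the sequence $(u_{s_i})$. It is measurable with respect to $\mathcal F_{0+}=\mathcal F_0$. Since $\tau>0$ and $\mathcal M$ is closed, $(Z_0,\bar u)\in\mathcal M$ a.s. Set $\bar H=H(Z_0,\bar u)$. In the rest of this proof, constants may also depend on the bound in (3.4).

Fix $\varepsilon$, and let $q=\lim_{\delta\downarrow0}\limsup_{r\downarrow0}E(N)$. We shall show that $q\le C\sqrt\varepsilon$. Since $N$ increases with $\delta$, a diagonal argument gives $r_j\downarrow0$ such that

$$\liminf_jE\,N(r_j,\delta,\varepsilon)\ge q\qquad\text{for every }\delta>0. \tag{4.3}$$

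By Lemma 4.1, after passing to a subsequence we also have, almost surely and for all $i$,

$$\limsup_jF_{r_j}(Z_{s_i},1,a_{s_i})\le-H_{s_i}\qquad\text{on }\{s_i<\tau\}. \tag{4.4}$$

Fix $\delta>0$. For $s\le\delta$, define

$$R^j_s=F_{r_j}(Z_{s\wedge\zeta},1,S_{s\wedge\zeta})-C_\varepsilon\,E\Big(\int_{s\wedge\zeta}^{\delta\wedge\zeta}K_{r_j}(Z_{s'})\,ds'\ \Big|\ \mathcal F_s\Big),$$

where $C_\varepsilon$ is the constant in the bound on $e_s$ in Lemma 3.2. By that lemma, $R^j$ is a submartingale. By Lemma 3.1(b), it is bounded above by a constant independent of $j$. Using (3.2), (3.4), and Lemma 3.1(d) at time $0$, we get

$$E\,R^j_s\ge-E\bar H-C\sqrt\varepsilon-C_\varepsilon(r_j+\delta)+E\,N(r_j,s,\varepsilon).$$

For $s_i\le\delta$, let $R_i=\limsup_jR^j_{s_i}$. The reverse Fatou lemma and (4.3) give

$$E\,R_i\ge-E\bar H-C\sqrt\varepsilon-C_\varepsilon\delta+q,\qquad R_{i+1}\le E(R_i\mid\mathcal F_{s_{i+1}}).$$

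Thus $(R_i)$ is an integrable backward submartingale that is bounded above. It converges a.s. to a limit $R_\infty$. By the reverse Fatou lemma once more,

$$E\,R_\infty\ge-E\bar H-C\sqrt\varepsilon-C_\varepsilon\delta+q. \tag{4.5}$$

Because the whole sequence converges, we may estimate $R_\infty$ along a random subsequence for which $u_{s_i}\to\bar u$. Along it, $s_i<\zeta$ eventually, and $S_{s_i}-a_{s_i}\to\varepsilon I$. Lemma 3.1(b) and (4.4) show that $R_i\le-H_{s_i}+C\varepsilon$ for all large indices in the subsequence.

By (3.4) and Fatou's lemma, $\liminf_{r\downarrow0}k_r(Z_0)<\infty$ a.s., so $V$ has only one supergradient at $Z_0$. By (3.1), every cluster point of $p(Z_{s_i})$ is such a supergradient. Hence $p(Z_{s_i})\to p(Z_0)$, and $H_{s_i}\to\bar H$ along the subsequence. We conclude that $R_\infty\le-\bar H+C\varepsilon$.

Comparing with (4.5) gives $q\le C\sqrt\varepsilon+C_\varepsilon\delta$. Now let $\delta\downarrow0$. ∎

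### Comparing two extremal processes

We return to subsolutions on an arbitrary open set. For the application to detection, we allow the two driving Brownian motions to differ by a drift.

**Proposition 4.4 (Pathwise uniqueness).** *Let $V$ be a subsolution on $\mathcal O$, and let $z_0\in\mathcal O$ be regular. On a filtered probability space with a $P$-Brownian motion $W$, let $u,u'$ be progressively measurable $U$-valued processes. Let $\beta,\beta'$ be bounded progressively measurable $\mathbb R^m$-valued processes that vanish after a fixed time and satisfy $|\beta-\beta'|\le C|u-u'|$.*

*Let $Z$ and $Z'$ solve (2.1) from $z_0$, with controls $u$ and $u'$ and driving processes $W+\int\beta\,ds$ and $W+\int\beta'\,ds$. Let $Q$ and $Q'$ be the Girsanov measures under which these are Brownian motions. Suppose that, up to a bounded stopping time $\tau$, both states stay in a fixed compact subset of $\mathcal O$, $(Z,u)$ is extremal under $Q$, and $(Z',u')$ is extremal under $Q'$.*

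*Then almost surely, $u=u'$ almost everywhere on $[0,\tau]$, and $Z=Z'$ on $[0,\tau]$.*

*Proof.* *Step 1: Localization.* Choose smooth functions $\chi_1,\chi$ with values in $[0,1]$ and compact support in $\mathcal O$, such that $\chi_1=1$ on the given compact set and $\chi=1$ near the support of $\chi_1$. Replace $V$ by $\chi V$, and $\ell$ by $\ell+C(1-\chi_1)$.

The new $\nu^u$ is the sum of $\chi\nu^u$, of $C(1-\chi_1)$, and of a function that is bounded uniformly in $u$ and vanishes on the support of $\chi_1$. It is nonnegative for large $C$. Assumptions A and B, extremality, and the regularity of $z_0$ are unaffected. We may therefore assume that $V$ is as in Section 3.

*Step 2: The first time of disagreement.* Let

$$\tau_0=\inf\Big\{s:\int_0^s|u_{s'}-u'_{s'}|^2ds'>0\Big\}.$$

By uniqueness for Lipschitz equations, $Z=Z'$ up to $\tau_0$. Suppose that $P(\tau_0<\tau)>0$. By Lemma 3.3, we can decrease $\tau$ so that this probability remains positive and both processes are tame under their respective measures.

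Shift the time origin to $\tau_0$, and condition each of $P,Q,Q'$ on $\{\tau_0<\tau\}$. The measures remain equivalent and the processes remain tame. We now have, almost surely,

$$Z_0=Z_0',\qquad\tau>0,\qquad\int_0^s|u_{s'}-u'_{s'}|^2ds'>0\quad\text{for all }s>0. \tag{4.6}$$

Apply Lemma 4.3 to each process under its own measure. This gives $\bar u,S,\zeta,N$ and $\bar u',S',\zeta',N'$. Since $P$ is absolutely continuous with respect to $Q$ and $Q'$,

$$E_P\big(1\wedge(N+N')\big)\quad\text{is negligible}. \tag{4.7}$$

From now on, we work under $P$.

By Lemma 4.2(a), $a(Z_0,\bar u)$ and $a(Z_0,\bar u')$ have the same range, which contains the range of every $\sigma(Z_0,v)$. Let $\Pi$ be the orthogonal projection onto it. Choose $\lambda\in\,]0,1]$ and $A\in\mathcal F_0$, with $P(A)>0$, such that on $A$ all nonzero eigenvalues of the two matrices are at least $\lambda$. Constants may now depend on $\lambda$. Define

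$$G=\Pi+\varepsilon^{-1/2}(I-\Pi),\qquad\Delta_s=G(X_s-X'_s),$$

$$\rho=\inf\Big\{s:|\Delta_s|^2+\int_0^s|u_{s'}-u'_{s'}|^2ds'\ge r^2\Big\},$$

$$\zeta^*=\zeta\wedge\zeta'\wedge\inf\{s:|Z_s-Z_0|\ge\sqrt\varepsilon\},\qquad\vartheta=\delta\wedge\rho\wedge\zeta^*,$$

where $\delta\le1$. The time $\zeta^*$ is positive and does not depend on $r$.

*Step 3: The difference of the controls.* On $A$ and for $s\le\vartheta$, the eigenvalues of $GS_sG$ and $GS_s'G$ lie in $[\lambda/2,C]$, and $|\Delta_s|\le r$. The change of variables $x=X_s+rG^{-1}y$ therefore gives

$$\int\gamma_{r^2S_s}(x-X_s)\wedge\gamma_{r^2S'_s}(x-X'_s)\,dx\ \ge\ c_0>0,$$

with $c_0$ independent of $r$ and $\varepsilon$. The two states have the same time coordinate. By (2.5), for almost every $s\le\vartheta$,

$$c_0\kappa|u_s-u'_s|^2\le n_r(Z_s,1,S_s,u_s)+n_r(Z'_s,1,S'_s,u'_s).$$

It follows that the random variable

$$J=1_A\,r^{-2}\int_0^\vartheta|u_s-u'_s|^2ds$$

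is at most $C(N+N')$. It is also at most $1$, by the definition of $\rho$. By (4.7), $E(J)$ is negligible.

*Step 4: The difference of the states.* We have $G\sigma(Z_0,v)=\sigma(Z_0,v)$ for all $v$, and $\partial_z\sigma$ is Lipschitz in $u$. Hence, for $s\le\zeta^*$,

$$\big|G\big(\sigma(Z_s,u_s)-\sigma(Z_s,u_s')\big)\big|\le C\big(1+\varepsilon^{-1/2}|Z_s-Z_0|\big)|u_s-u'_s|\le C|u_s-u'_s|.$$

So the diffusion coefficient of $\Delta$ is bounded by $C|u_s-u'_s|+C_\varepsilon|\Delta_s|$, where the first constant does not depend on $\varepsilon$. The drift of $\Delta$, including the terms with $\beta$ and $\beta'$, is bounded by $C_\varepsilon(|u_s-u'_s|+|\Delta_s|)$. The Itô isometry and the Cauchy–Schwarz inequality give

$$E\big(1_A|\Delta_\vartheta|^2\big)\le Cr^2E(J)+C_\varepsilon\delta r^2 .$$

On $\{\rho\le\delta\wedge\zeta^*\}$, we have $|\Delta_\vartheta|^2+\int_0^\vartheta|u_s-u'_s|^2ds=r^2$. Consequently,

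$$P\big(A\cap\{\rho\le\delta\wedge\zeta^*\}\big)\le C\,E(J)+C_\varepsilon\delta .$$

The right-hand side is negligible. But by (4.6), $\rho\downarrow0$ a.s. as $r\downarrow0$. For fixed $\delta$ and $\varepsilon$, the left-hand side therefore converges to $P(A)>0$. This contradiction proves the proposition. ∎

## 5. The optimal strategy

**Theorem 5.1.** *Suppose that Assumptions A and B hold, and let $t_0<T$. For almost every $x_0\in\mathbb R^d$, and for every $x_0$ such that $a(t_0,x_0,v)$ is invertible for some $v\in U$, the following statements hold.*

*(a) There is an optimal strategy $(u^*(W),\tau^*(W))$, with $\tau^*$ given by (2.4).*

*(b) Every optimal control system $(W,u,\tau)$ satisfies, almost surely, $\tau\ge\tau^*(W)$ and $u=u^*(W)$ almost everywhere on $[0,\tau^*(W)]$.*

*More precisely, (a) and (b) hold whenever $(t_0,x_0)$ is a regular point of the value function.*

*Proof.* By Lemma 2.4(b), it suffices to prove the last assertion. Take two optimal control systems started at a regular point. Stop each of them at the time (2.4), and give each control a fixed value $u_0\in U$ afterward. By Lemma 2.3, they remain optimal. Represent each control by the continuous process $\int_0^\cdot u_s\,ds$.

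We use the Yamada–Watanabe construction [15, Section 5.3.D; 18]. It realizes the two systems on one space, with a common $W$, so that they are conditionally independent given $W$, and $W$ is a Brownian motion for the filtration that they generate together. Their costs are unchanged, so by Lemma 2.3 both are extremal in this filtration.

Apply Proposition 4.4 with $\beta=\beta'=0$, on compact sets that exhaust $\{t<T\}$. The two controls and the two states agree until one of the systems stops. By (2.4), the other stops at the same time.

If the two systems are copies of the same one, this shows that two conditionally independent samples of its control, given $W$, are equal. The control is therefore a measurable function of $W$. The increments of $W$ after time $s$ are independent of $\mathcal F_s$, so the control up to time $s$ is a function of $W$ up to time $s$. This proves (a). Comparing this strategy with an arbitrary optimal system proves (b). ∎

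### Comments on the hypotheses

**Remark 5.2.** In the following examples, $d=m=1$.

(a) *One cannot take $\kappa=0$.* Let $U=\{-1,1\}$, $b=g=0$, $\sigma=u$ and $\ell=-1-u\tanh x$. Assumption A holds, and (2.2) holds with $\kappa=0$. Under every control, $X$ is a Brownian motion. A system is therefore optimal exactly when $\tau=T-t_0$ and $u=\operatorname{sgn}X$. An optimal strategy would give a strong solution of Tanaka's equation. Since $X$ reaches $0$ before the horizon with positive probability, there is none, for any $x_0$.

(b) *Hölder continuity in the state is not enough.* Let $U=[1,2]$, $b=g=0$, $\sigma=u$ and $\ell=(u-\sigma_0(x))^2-1$, where $\sigma_0:\mathbb R\to[1,2]$. Assumption B holds and the noise is nondegenerate. An optimal strategy must solve $dX=\sigma_0(X)\,dW$. By Barlow's theorem [1], there is a Hölder continuous $\sigma_0$ for which this equation has no strong solution. This way of using [1] comes from [20].

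(c) *Uniqueness can fail on a null set.* Let $U=[-1,1]$, $b=u$, $\sigma=0$, $\ell=u^2-3$, $g=2\cos x$, $T-t_0=2$ and $x_0=0$. The optimal controls are constant, and their endpoints minimize $x^2/2+2\cos x$. There are two of them.

### Detection with an observation cost

Let $\xi$ be a continuous-time Markov chain on $\{1,\dots,d\}$, with generator $\Gamma$ and initial law $\pi$. There are $m$ sensors. Their sampling rates $h=(h^1,\dots,h^m)$ are chosen in a compact convex set $\mathsf H\subset[0,\infty[^m$, and the observations are

$$dY^k_s=h^k_s\,\mu_k(\xi_s)\,ds+\sqrt{h^k_s}\,dW^k_s,\qquad Y^k_0=0. \tag{5.1}$$

At a time $\tau\in[0,\infty]$, the observer takes a decision $\iota$ from a finite set. The expected cost is

$$E\Big(\int_0^\tau\big(f(\xi_s)+c(h_s)\big)\,ds+\varphi(\xi_\tau,\iota)1_{\{\tau<\infty\}}\Big), \tag{5.2}$$

where $f,c,\varphi\ge0$ and $c$ is continuous. This model includes change times of phase type, a drift that is unknown within a finite set, changes that spread through a network, and sequential tests of several hypotheses. The problem of [8] has $d=2$, $m=1$, $\mathsf H=[0,1]$ and $c$ linear.

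Write $u^k=\sqrt{h^k}$ and $\beta^k=u^k\mu_k(\xi)$. Let $Q_t$ be the Girsanov measure under which $B=W+\int\beta\,ds$ is a Brownian motion on $[0,t]$.

**Definition 5.3.** A *detection system* is a solution of (5.1) on a filtered probability space, with the path $\xi$ measurable with respect to $\mathcal F_0$, together with a choice of $\tau$ and $\iota$, such that:

- $h$, $\tau$ and $\iota$ are adapted to the augmented filtration of $Y$;
- for each $t$, the path of $Y$ on $[0,t]$ is independent of $\xi$ under $Q_t$.

It is a *detection strategy* if $Y$ is adapted to the augmented filtration generated by the path $\xi$ and by $W$.

The second condition is the usual requirement of the reference probability method. It prevents the sampling rate from carrying information on $\xi$ that did not come from the sensors. A detection strategy can be run on any space that carries $\xi$ and $W$, as the strong formulation of [8] requires.

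**Theorem 5.4.** *Suppose that for some $\kappa>0$ and all $h,\tilde h\in\mathsf H$,*

$$c(h)+c(\tilde h)-2c\Big(\frac{h+\tilde h}2\Big)\ge\kappa\sum_{k=1}^m\Big(\sqrt{h^k}-\sqrt{\tilde h^k}\Big)^2. \tag{5.3}$$

*Then for almost every prior $\pi$, there is a detection strategy $(h^*,\tau^*,\iota^*)$ that minimizes (5.2) among all detection systems. Every optimal detection system has $\tau\ge\tau^*$ and $h=h^*$ almost everywhere on $[0,\tau^*]$.*

*Suppose in addition that the vectors $(1,\dots,1),\mu_1,\dots,\mu_m$ span $\mathbb R^d$, and that $\mathsf H$ contains a vector with positive coordinates. Then the conclusion holds for every prior with positive coordinates.*

*Proof.* *Step 1: The separated problem.* Let $\pi$ have positive coordinates. By Bayes' formula, the unnormalized conditional law $X_s\in\,]0,\infty[^d$ of $\xi_s$ solves the Zakai equation

$$dX_s=\Gamma^\top X_s\,ds+\sum_{k=1}^m\operatorname{diag}(\mu_k)X_s\,dY^k_s,\qquad dY^k_s=u^k_s\,dB^k_s,\qquad X_0=\pi. \tag{5.4}$$

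Set

$$\ell(x,u)=\sum_i\big(f(i)+c(h)\big)x_i,\qquad g(x)=\min_\iota\sum_i\varphi(i,\iota)x_i .$$

With the best terminal decision, (5.2) equals

$$\lim_{t\to\infty}E_{Q_t}\Big(\int_0^{\tau\wedge t}\ell(X_s,u_s)\,ds+g(X_\tau)1_{\{\tau\le t\}}\Big).$$

The laws under the $Q_t$ are consistent. Each detection system thus defines an infinite-horizon control system for (5.4), with driving Brownian motion $B$ and no larger cost. Let $V$ be the value function of this separated problem.

The existence theorem of [12] and the dynamic programming principle of [10] apply here too, since the coefficients are linear and the costs are nonnegative and continuous. So an optimal control system exists, and (2.3) is a submartingale for every control system. For an optimal one, it is a martingale on each bounded interval, and $V(X_\tau)=g(X_\tau)$ on $\{\tau<\infty\}$. Since $V\ge0$, we may again replace $\tau$ by the time (2.4).

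Conversely, take such a control system, adjoin an independent chain $\xi$, and reverse the change of measure on path space. The result is a detection system with the same cost. Indeed, $h$ can be read from the quadratic variation of $Y$, and $X$ and $\tau$ are then determined by (5.4) and (2.4). Hence optimal detection systems exist and have cost $V(\pi)$.

*Step 2: Regular priors.* For fixed $(u,\tau)$, the state is linear in $X_0$. Thus $V$ is concave and positively homogeneous, and $0\le V\le g$. In particular, $V$ is locally Lipschitz on $]0,\infty[^d$. As in Lemma 2.3, it is a subsolution there. By Alexandrov's theorem and homogeneity, almost every prior is regular.

Under the additional hypotheses, there is a $v$ such that $a(x,v)+xx^\top$ is invertible for all $x\in\,]0,\infty[^d$. Homogeneity gives $x^\top D^2V\,x=0$. The proof of Lemma 2.4(b), with $a+xx^\top$ in place of $a$, shows that every point is regular.

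*Step 3: Uniqueness.* On each compact box in $]0,\infty[^d$, the coefficients of (5.4) and $\ell$ satisfy Assumption A. They satisfy Assumption B by (5.3), because $a$ is linear in $h$. Composing them with a smooth truncation of the coordinates makes both assumptions global, without changing the coefficients on a given box. The function $g$ plays no role in Proposition 4.4.

Let $\pi$ be regular, and take two optimal detection systems, stopped at the time (2.4) and using a fixed rate afterward. Realize them with a common pair $(\xi,W)$, conditionally independent given this pair. Then

$$|\beta-\beta'|\le\max_{k,i}|\mu_k(i)|\;|u-u'|.$$

For each system, under its own measure $Q_t$, the process (2.3) is a submartingale in the joint filtration. Its expectation is constant, because its law has not changed. So it is a martingale.

We can therefore apply Proposition 4.4 on bounded time intervals and on boxes that exhaust $]0,\infty[^d$. It shows that the two systems have the same rates and stop at the same time. The end of the proof of Theorem 5.1, with $(\xi,W)$ in place of $W$, now gives both assertions. ∎

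**Remark 5.5.** Condition (5.3) holds if $c$ is uniformly convex and the rates are bounded away from $0$. For any $\mathsf H$, it also holds for

$$c(h)=c_0(h)+\eta\sum_{k=1}^m\big(h^k\ln h^k-h^k+1\big),$$

where $\eta>0$ and $c_0$ is continuous, convex and nonnegative. Indeed, the second derivative of $h\ln h$ is $1/h$, so each coordinate contributes at least

$$\frac{\eta\,(h^k-\tilde h^k)^2}{4\max(h^k,\tilde h^k)}\ \ge\ \frac\eta4\Big(\sqrt{h^k}-\sqrt{\tilde h^k}\Big)^2$$

to the left-hand side of (5.3).

Thus every such $c_0$ is a uniform limit of costs to which Theorem 5.4 applies. The spanning condition holds in the problem of [8], and also when the change occurs in exactly one of $m$ channels. The theorem does not cover costs with a finite slope at an attainable rate $0$, such as $h+h^2$ on $[0,1]$. We leave that case open.
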